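\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\title{Morse index zero and spectral stability of relative equilibria for the Newtonian $n$-body problem in dimension four and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In even dimension every central configuration of the Newtonian $n$-body problem generates circular relative equilibria. Moeckel asked how their stability is related to the Morse index of the configuration. We show that, in contrast with the plane, Morse index zero implies spectral stability under conditions on the masses which do not involve the number of bodies. In $\R^4$ it suffices that one body be $600$ times heavier than all the others together. In even dimension $d\ge6$ it suffices that no body carry more than a small fraction of the total mass, so that all large systems of equal masses have spectrally stable relative equilibria. For small masses dimension four is borderline: at most six eigenvalues are unstable, and their real parts tend to zero.

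The proofs combine a spectral flow criterion with two uses of the rotational symmetry: an exact quaternionic identity for the Hessian, and a rigidity lemma which identifies every limit of configurations of index zero with small masses.
\end{abstract}

\tableofcontents

\section{Introduction and description of the problem}

Consider $n$ bodies in $\R^d$ with positions $q_j$ and masses $m_j>0$ of total mass $1$. Put $r_{jk}=|q_j-q_k|$ and $U=\sum_{j<k}m_jm_k/r_{jk}$. After scaling, a \textsc{central configuration} is a solution of
\begin{equation}\label{eq:cc}
q_j=\sum_{k\ne j}m_k\frac{q_j-q_k}{r_{jk}^3}\qquad\text{for all } j,
\end{equation}
that is, a critical point of $F=U+\frac12\sum m_j|q_j|^2$. Its \textsc{Morse index} and nullity as a critical point of $F$ are the same as for the restriction of $U$ to the inertia ellipsoid. It is \textsc{Morse--Bott non-degenerate} if the kernel of the Hessian consists of infinitesimal rotations. Since $F$ attains its minimum, configurations of index zero exist for all masses. They span a space of dimension $\min(d,n-1)$, see \cite{Moe14}.

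If $d$ is even and $J$ is an orthogonal complex structure on $\R^d$, then $e^{tJ}q$ solves Newton's equations. We call it a \textsc{relative equilibrium}, (RE) for short, generated by $q$; see \cite{AC98}. It is \textsc{spectrally stable} if all eigenvalues of the linearized equations in the rotating frame are purely imaginary. It is \textsc{linearly stable modulo rotations} if every solution of these equations with fixed center of mass has bounded velocity and stays within bounded distance of the space of infinitesimal rotations of $q$.

In the plane, stability is rare. Lagrange's triangle is a minimum, yet it is unstable unless one mass is about $25$ times the sum of the other two. Maxwell's ring of $n$ equal satellites is stable only if the planet is heavier than the whole ring by a factor asymptotic to $0.435\,n^2$ \cite{Max59,Rob00}. Moeckel \cite{Moe94} gave a criterion for stability in terms of a limit potential, for fixed $n$ and satellite masses tending to zero. He also asked whether a linearly stable planar (RE) must have a dominant mass, and whether it must be a minimum \cite[Problems 15 and 16]{ACS12}. Hu and Wu \cite{HW26} recently answered both questions affirmatively for four bodies, and Roberts \cite{Rob99} proved that equal masses are unstable for $n\ge24306$.

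The corresponding problem in higher dimension is posed at the end of \cite{Moe14}: how is the stability of a (RE) related to the properties of the configuration as a critical point? Asselle, Portaluri and Wu \cite{APW22} extended to $\R^4$ the parity criteria of \cite{HS09,BJP14}. These criteria can only detect instability. The stability results for non-planar (RE) that we know of concern three bodies: Lyapunov stable (RE) in $\R^4$ were found in \cite{AD20,DS20,AD23}, and inclined Lagrange triangles are studied numerically in \cite{AT26}.

We prove that in higher dimension the Morse index does detect stability, for arbitrarily many bodies. The first main result removes Maxwell's factor $n^2$.

\begin{thm}\label{thm:A}
Let $d=4$ and $n\ge2$, and assume that one mass is at least $600$ times the sum of the others. If $q$ is a central configuration of Morse index zero, then every (RE) generated by $q$ is spectrally stable. If in addition $q$ is Morse--Bott non-degenerate, these (RE) are linearly stable modulo rotations.
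\end{thm}

Nothing is assumed about the number of light bodies or the ratios of their masses. The second main result concerns the opposite regime.

\begin{thm}\label{thm:B}
For every even $d\ge6$ there is $\delta>0$ such that the conclusions of Theorem~\ref{thm:A} hold in $\R^d$ whenever $\max_jm_j\le\delta$.
\end{thm}

In particular, for all large $n$ the problem of $n$ equal masses in $\R^6$ has spectrally stable (RE). Thus spectral stability does not force a dominant mass in $\R^6$, nor even a body with a definite fraction of the total mass. In $\R^4$ the same statement holds up to a bounded number of weakly unstable modes.

\begin{thm}\label{thm:C}
For every $\eta>0$ there is $\delta>0$ with the following property. If $\max_jm_j\le\delta$, then every (RE) generated by a central configuration of Morse index zero in $\R^4$ has at most six eigenvalues with positive real part, and these real parts are less than $\eta$.
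\end{thm}

Dimension four is the lowest possible in Theorem~\ref{thm:A}. Indeed, (RE) in $\R^3$ are planar, and in the plane no fixed mass ratio can stabilize arbitrarily many equal satellites, whatever their configuration (Proposition~\ref{prop:plane}). We have not optimized the constant $600$, and our $\delta$ is not effective. We do not decide whether the six exceptional eigenvalues of Theorem~\ref{thm:C} occur, and we make no claim about the planar dominant mass problem.

Some of our tools are classical. The criterion of Section~\ref{sec:gap} is a version of the gap condition for gyroscopic stabilization, cf.\ \cite{BL92}. Formula \eqref{eq:ground} is Jacobi's ground state substitution, and testing a second variation with symmetries is a familiar way to prove symmetry of stable solutions. The limit measures of Section~\ref{sec:limit} are known as minimizers of Riesz energies \cite{CSW21,CSW22,CMSVW24}; here they are obtained from the index condition alone. The use of polynomial modes on the ball follows the theory of rotating discs \cite{Hun63,Kal72}.

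Section~\ref{sec:frame} sets up the linearized equations, and Section~\ref{sec:gap} gives the stability criterion. Theorem~\ref{thm:A} is proved in Section~\ref{sec:dominant}. Section~\ref{sec:limit} studies the limit of small masses, and Section~\ref{sec:small} deduces Theorems~\ref{thm:B} and~\ref{thm:C}. The appendix treats the plane.

\section{Circular relative equilibria in $\R^d$}\label{sec:frame}

\subsection{The rotating frame}

We use the mass scalar product $\langle u,v\rangle=\sum m_j\,u_j\cdot\bar v_j$ on $(\C^d)^n$, where the dot is bilinear, with norm $\|u\|$. For an operator or matrix $Q$ we write $Q[u]$ for its Hermitian form, and $n^-(Q)$ for its number of negative eigenvalues. For $z\ne0$ and $e=z/|z|$ put
\[
T(z)=D^2\frac1{|z|}=\frac{3ee^{\mathsf T}-I}{|z|^3},\qquad
G(z)=T(z)-(\tr T(z))I=\frac{3ee^{\mathsf T}+(d-4)I}{|z|^3},
\]
and $T_{jk}=T(q_j-q_k)$, $G_{jk}=G(q_j-q_k)$. The Hessian of $F$ at a central configuration is the operator
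\[
(Ku)_j=u_j+\sum_{k\ne j}m_kT_{jk}(u_j-u_k).
\]
Its diagonal blocks are $H_j=I+\sum_{k\ne j}m_kT_{jk}$. The symmetries give
\begin{equation}\label{eq:sym}
Kc=c\ \text{ for translations } c,\qquad Kq=3q,\qquad K(\xi q)=0\ \text{ for }\xi\in\mathfrak{so}(d).
\end{equation}
In the rotating frame the linearized equation is
\begin{equation}\label{eq:lin}
\ddot u+2J\dot u=Ku .
\end{equation}
The operator $S=\ii J$ is a Hermitian involution. The eigenvalues of \eqref{eq:lin} are the numbers $\ii\sigma$, where $\sigma$ runs over the roots of $\det P$ and
\[
P(\sigma)=\sigma^2-2\sigma S+K .
\]
On translations $P(\sigma)=(\sigma-S)^2$, so they contribute only real roots. We denote their orthogonal complement by $\mathbb X$.

\subsection{One-body inequalities}

Morse index zero means $K\ge0$, and then $H_j\ge0$ for all $j$. Taking the trace of $H_j$ on $\R^d$ and on the hyperplane $\nu^\perp$ gives the following bounds.

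\begin{lem}\label{lem:one}
Let $d\ge4$ and $K\ge0$. For every $j$ and every unit vector $\nu$,
\[
a_j:=\sum_{k\ne j}\frac{m_k}{r_{jk}^3}\le\frac d{d-3},\qquad \sum_{k\ne j}m_kG_{jk}[\nu]\le d-1 .
\]
\end{lem}

The first inequality has no counterpart for $d\le3$. It is the reason why our estimates are independent of $n$.

\section{Detecting stability through the spectral flow}\label{sec:gap}

The method of \cite{HS09,APW22} uses the parity of a spectral flow. Here we use the fact that a maximal spectral flow leaves no room for non-real roots.

\begin{prop}\label{prop:gap}
Let $\mathcal H$ be a real subspace of dimension $2N$, invariant under $J$ and $K$, on which $K\ge0$. Let $\sigma_*>0$, and assume that $P(\sigma_*)$ has $N'$ negative eigenvalues on the complexification of $\mathcal H$.
\begin{enumerate}
\item At most $4(N-N')$ eigenvalues of \eqref{eq:lin} on $\mathcal H$ lie off the imaginary axis.
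\item If $N'=N$, then for every solution in $\mathcal H$ both $\dot u$ and the distance from $u$ to $\ker K$ are bounded.
\end{enumerate}
\end{prop}

\begin{proof}
Let $p_1(\sigma)\le\dots\le p_{2N}(\sigma)$ be the eigenvalues of $P(\sigma)$ for real $\sigma$. Suppose first that $K>0$. Then $p_1,\dots,p_{N'}$ are positive at $0$ and for large $\sigma$, and negative at $\sigma_*$. The order of a root of $\det P$ is at least the dimension of the kernel. So there are at least $N'$ roots in $(0,\sigma_*)$ and at least $N'$ in $(\sigma_*,\infty)$. Since $P(-\sigma)=\overline{P(\sigma)}$, at least $4N'$ of the $4N$ roots are real. If only $K\ge0$, apply this to $K+\eps$ and let $\eps\to0$. This proves Item 1, and shows that at least $2N'$ roots lie in $[-\sigma_*,\sigma_*]$.

Now let $N'=N$. At most $N$ roots lie in $(\sigma_*,\infty)$. Hence each of $p_1,\dots,p_N$ vanishes exactly once there, passing from negative to positive values, and each such root $\sigma$ has order $\dim\ker P(\sigma)$. The crossing form $P'(\sigma)|_{\ker P(\sigma)}$ is therefore non-negative and non-degenerate, hence positive.

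The form $E=\|\dot u\|^2-K[u]$ is conserved. On the solution $e^{\ii\sigma t}v$ it equals $\sigma P'(\sigma)[v]$, and solutions with different real frequencies are $E$-orthogonal. So the solutions with $|\sigma|>\sigma_*$ span an invariant subspace of dimension $2N$ on which $E>0$. As $E$ has exactly $2N$ positive directions, $E\le0$ on the $E$-orthogonal complement, which is also invariant. Reversing the sign of $E$ there gives a conserved non-negative form whose kernel is $\ker K\times\{0\}$.
\end{proof}

\section{A dominant mass in $\R^4$}\label{sec:dominant}

In this section $d=4$ and $K\ge0$. We number the bodies $0,\dots,n-1$, put $\eps=1-m_0$, and assume $m_0\ge600\,\eps$. Let $x_j=q_j-q_0$.

\subsection{A priori bounds}

For $j\ge1$, Lemma~\ref{lem:one} with $\nu=x_j/|x_j|$ gives $|x_j|^3\ge m_0$. Equation \eqref{eq:cc} for the body $0$ then gives $|q_0|\le\eps m_0^{-2/3}$. By H\"older's inequality and $a_j\le4$,
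\[
V_j:=\sum_{k\ne0,j}\frac{m_k}{r_{jk}}\le(4\eps^2)^{1/3}.
\]
Since $(4/600^2)^{1/3}<1/44$, it follows that
\begin{equation}\label{eq:tau}
3|q_0||x_j|+\tfrac32V_j\le\Big(\frac1{200}+\frac3{88}\Big)|x_j|^2\le\frac{|x_j|^2}{25}.
\end{equation}

\subsection{A quaternionic identity}

For a real field $X=(X_j)$ and complex numbers $f=(f_j)$ write $fX=(f_jX_j)$. Expanding the term of each pair gives
\begin{equation}\label{eq:ground}
K[fX]=\sum_jm_j|f_j|^2\,(KX)_j\cdot X_j+\sum_{j<k}m_jm_k|f_j-f_k|^2\,T_{jk}X_j\cdot X_k .
\end{equation}
Complete $J_1=J$ to a quaternionic triple $J_1,J_2,J_3=J_1J_2$. For every unit vector $e$, the vectors $e,J_1e,J_2e,J_3e$ form an orthonormal basis. Put
\[
\Sigma(f)=\sum_{a=1}^3K[fJ_ax]\ \ge0 .
\]

\begin{lem}\label{lem:quat}
For every $f$,
\[
\Sigma(f)\le\tfrac1{25}\|fx\|^2,\qquad K[f(x+3\ii Jx)]\le\tfrac{84}{25}\|fx\|^2 .
\]
\end{lem}

\begin{proof}
As $x_0=0$, all sums below run over the light bodies. For a pair $j<k$ let $e=(x_j-x_k)/r_{jk}$, $p=e\cdot x_j$, $p'=e\cdot x_k$ and $w=m_jm_kr_{jk}^{-3}$. The vectors $x_j$ and $x_k$ have the same component orthogonal to $e$; let $h$ be its length. Then $x_j\cdot x_k=h^2+pp'$ and $\sum_a(e\cdot J_ax_j)(e\cdot J_ax_k)=h^2$. Hence
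\[
r_{jk}^3\sum_aT_{jk}J_ax_j\cdot J_ax_k=-3pp',\qquad r_{jk}^3\,T_{jk}x_j\cdot x_k=2pp'-h^2 .
\]
By \eqref{eq:sym}, $K(J_ax)=-J_aq_0$ and $Kx=3x+2q_0$. So \eqref{eq:ground} yields the exact formulas
\begin{align}
\Sigma(f)&=-3\sum_jm_j|f_j|^2\,q_0\cdot x_j-3\sum_{j<k}w\,pp'\,|f_j-f_k|^2,\label{eq:Sigma}\\
K[fx]&=3\|fx\|^2-\tfrac23\Sigma(f)-\sum_{j<k}wh^2|f_j-f_k|^2.\label{eq:radial}
\end{align}
Since $p-p'=r_{jk}$, we have $-pp'\le r_{jk}^2/4$. Moreover $\frac34|f_j-f_k|^2+\frac14|f_j+f_k|^2\le\frac32(|f_j|^2+|f_k|^2)$. Thus \eqref{eq:Sigma} and \eqref{eq:tau} give
\begin{equation}\label{eq:tang}
\Sigma(f)+\frac14\sum_{j<k}wr_{jk}^2|f_j+f_k|^2\le\sum_jm_j|f_j|^2\big(3|q_0||x_j|+\tfrac32V_j\big)\le\frac{\|fx\|^2}{25}.
\end{equation}
This proves the first inequality. For the second, write
\[
K[f(x+3\ii Jx)]=K[fx]+9K[fJx]+6\operatorname{Im}\langle K(fx),fJx\rangle .
\]
The diagonal blocks do not contribute to the imaginary part. Substituting $x_j=x_k+r_{jk}e$ gives
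\[
r_{jk}^3\,(T_{jk}x_j\cdot Jx_k-T_{jk}x_k\cdot Jx_j)=r_{jk}\,e\cdot Jx_k ,
\]
and $|e\cdot Jx_k|\le h$. Also $2|\operatorname{Im}(f_j\bar f_k)|\le|f_j-f_k||f_j+f_k|$. Therefore
\[
6\,|\operatorname{Im}\langle K(fx),fJx\rangle|\le\sum_{j<k}w\Big(h^2|f_j-f_k|^2+\tfrac94r_{jk}^2|f_j+f_k|^2\Big).
\]
The first term on the right is absorbed by \eqref{eq:radial}. Using $0\le K[fJx]\le\Sigma(f)$ and \eqref{eq:tang}, we obtain the bound $(3+\frac9{25})\|fx\|^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

Take $\sigma_*=2/3$ and consider the fields $v=v_1+v_2$ with
\[
v_1=f(x+3\ii J_1x),\qquad v_2=g(J_2x+\ii J_3x).
\]
They form a complex space of dimension $2(n-1)$. We have $S[v_1]=6\|fx\|^2$ and $\|v_1\|^2=10\|fx\|^2$. Also $Sv_2=v_2$, and $v_2$ is orthogonal to $v_1$. Hence
\[
(\sigma_*^2-2\sigma_*S)[v]=-\tfrac{32}9\|fx\|^2-\tfrac89\|v_2\|^2 .
\]
Since $K\ge0$, Lemma~\ref{lem:quat} gives $K[v_2]\le2\Sigma(g)\le\frac1{25}\|v_2\|^2$ and
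\[
K[v]\le\tfrac{21}{20}K[v_1]+21K[v_2]\le3.528\,\|fx\|^2+0.84\,\|v_2\|^2 .
\]
As $32/9>3.55$ and $8/9>0.88$, the form $P(\sigma_*)$ is negative definite on this space. It is non-negative on translations, so it has at least $2(n-1)$ negative eigenvalues on $\mathbb X$. Since $\dim\mathbb X=4(n-1)$, Proposition~\ref{prop:gap} applies with $N'=N$. \qed

\begin{rem}
For non-planar configurations, the symplectic reduction of \cite{APW22} does not remove all the rotational symmetry, and the remaining part produces a Jordan block at zero. This is why we measure linear stability modulo rotations. The spectral instability of minima stated there is conditional on a parity hypothesis, so it does not conflict with Theorem~\ref{thm:A}.
\end{rem}

\section{The limit of small masses}\label{sec:limit}

In this section $d\ge4$ is even, and $q^\alpha$, $\alpha\in\mathbb N$, is a sequence of central configurations of Morse index zero whose largest mass tends to zero. All orthogonal complex structures are conjugate under $\mathrm O(d)$, so we keep $J$ fixed. We usually omit $\alpha$ from masses and positions.

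By Lemma~\ref{lem:one}, $a_j\le4$. Thus $|q_j|\le\sum_km_kr_{jk}^{-2}\le4^{2/3}$. After passing to a subsequence, the measures $\mu_\alpha=\sum m_j\delta_{q_j}$ converge weakly to a probability measure $\mu$. Let $Z$ be the set of cluster points of sequences whose $\alpha$-th term is a body of $q^\alpha$. It is compact and contains the support of $\mu$, and all bodies lie within $o(1)$ of $Z$.

\subsection{The limit measure}

We use the following measure on the closed ball $B_R\subset\R^4$:
\[
d\rho_R=4\pi^{-3}(R^2-|y|^2)^{-1/2}dy .
\]
The integral of $(R^2-|y|^2)^{-1/2}$ along any chord is $\pi$. Polar coordinates at $x\in B_R$ therefore give
\begin{equation}\label{eq:chord}
\int\frac{d\rho_R(y)}{|x-y|^3}=4,\qquad\int T(x-y)\,d\rho_R(y)=-I .
\end{equation}

\begin{prop}\label{prop:measure}
There is $R>0$ such that the following holds. If $d=4$, then $Z=B_R$ and $\mu=\rho_R$. If $d\ge6$, then $Z$ is the sphere $|x|=R$ and $\mu$ is uniform on it.
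\end{prop}

\begin{proof}
The bodies within distance $\eta$ of $q_j$ contribute at most $4\eta$ to $\sum_km_kr_{jk}^{-2}$, and at most $4\eta^2$ to $\sum_km_kr_{jk}^{-1}$. So sums of these orders pass to the limit. Together with Fatou's lemma, this gives for $x\in Z$
\begin{equation}\label{eq:limit}
a(x):=\int\frac{d\mu(y)}{|x-y|^3}\le\frac d{d-3},\qquad x=\mathcal F(x):=\int\frac{x-y}{|x-y|^3}\,d\mu(y).
\end{equation}
In particular $\mu$ has no atoms. Comparison with the nearest point of $Z$ gives $a\le32$ everywhere, so $\mathcal F$ is continuous.

\smallskip
\emph{Step 1: $\mu$ is radial.} For $\xi\in\mathfrak{so}(d)$ we have $K[\xi q]=0$ and $H_j\ge0$. Hence $\sum_{j\ne k}m_jm_kT_{jk}\xi q_j\cdot\xi q_k\ge0$. Summing over the standard basis of $\mathfrak{so}(d)$ gives
\[
\sum_{j\ne k}m_jm_k\,G_{jk}q_j\cdot q_k\le0 .
\]
Now $G\ge0$, and
\[
G(x-y)x\cdot y=G(x-y)\Big[\frac{x+y}2\Big]-\frac{d-1}{4|x-y|}.
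\]
Apply Fatou's lemma to the first term and pass to the limit in the second. This gives
\begin{equation}\label{eq:G}
\iint G(x-y)x\cdot y\,d\mu(x)\,d\mu(y)\le0 .
\end{equation}
On the other hand,
\[
G(z)=\pi^{-1/2}\int_0^\infty t^{-1/2}(D^2-I\Delta)e^{-t|z|^2}dt ,
\]
and Fubini's theorem applies because $a$ is bounded. The Fourier transform of $(D^2-I\Delta)e^{-t|z|^2}$ is a positive function times $|\zeta|^2I-\zeta\zeta^{\mathsf T}$. The Fourier transform of $x\mu$ is $\ii\nabla\hat\mu$. So the left side of \eqref{eq:G} is the integral of $|\zeta\wedge\nabla\hat\mu(\zeta)|^2$ against a positive weight. It follows that $\hat\mu$, and hence $\mu$, is radial.

\smallskip
\emph{Step 2: identification.} Let $\bar a(r)$ be the mean of $a$ over $B_r$. Since $\operatorname{div}\mathcal F=(d-3)a$, Gauss' theorem and \eqref{eq:limit} give
\[
\bar a(|x|)=\frac d{d-3}\qquad\text{for }x\in Z\setminus\{0\}.
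\]
If $d\ge6$, then $|z|^{-3}$ is strictly superharmonic, so $\bar a$ is strictly decreasing. Hence $Z\setminus\{0\}$ lies on one sphere. Also $a(0)>d/(d-3)$, so $0\notin Z$.

Let $d=4$ and $R=\max_Z|x|$. By the maximum principle for Riesz potentials \cite[Theorem 1.10]{Lan72}, the bound $a\le4$ extends from the support of $\mu$ to $\R^4$. Since $\bar a(R)=4$, we get $a=4$ almost everywhere in $B_R$. By \eqref{eq:chord} and reciprocity, $\mu$ and $\rho_R$ have the same total mass. The energy of $\mu-\rho_R$ for the kernel $|z|^{-3}$ is then $\int a\,d\mu-4\le0$. This kernel is strictly positive definite, so $\mu=\rho_R$.
\end{proof}

\subsection{Convergence of the modes}

On $L^2(\mu;\C^d)$ define the bounded self-adjoint operator $K_\infty=H-C$, where
\[
H(x)=I+\int T(x-y)\,d\mu(y),\qquad (Cu)(x)=\int T(x-y)u(y)\,d\mu(y).
\]
For $d=4$ we have $H=0$ on $Z$, by \eqref{eq:chord}. For $d\ge6$ the field $\mathcal F$ is $C^1$. Differentiating $x=\mathcal F(x)$ along the sphere shows that $H(x)$ annihilates tangent vectors. In both cases one of the inequalities of Lemma~\ref{lem:one} becomes an equality in the limit, and this excludes concentration.

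\begin{lem}\label{lem:conc}
We have
\[
\lim_{\eta\to0}\ \limsup_{\alpha\to\infty}\ \max_j\sum_{k:\,0<r_{jk}<\eta}\frac{m_k}{r_{jk}^3}=0,\qquad
\lim_{\eta\to0}\ \sup_{x\in Z}\int_{|x-y|<\eta}\frac{d\mu(y)}{|x-y|^3}=0 .
\]
\end{lem}

\begin{proof}
For $d=4$ let $W(x,y)=|x-y|^{-3}$ and $c=4$. For $d\ge6$ let $W(x,y)=G(x-y)[x/|x|]$ and $c=d-1$. In both cases
\[
W\ge|x-y|^{-3},\qquad\sum_{k\ne j}m_kW(q_j,q_k)\le c,\qquad\int W(x,y)\,d\mu(y)=c\quad\text{on }Z .
\]
Let $\chi_\eta=\chi(|x-y|/\eta)$, where $\chi$ is continuous and non-decreasing, vanishes on $[0,1]$, and equals $1$ on $[2,\infty)$. The kernel $\chi_\eta W$ is continuous. So both quantities under $\lim_{\eta\to0}$ are at most $\max_Z\big(c-\int\chi_\eta W\,d\mu\big)$. This tends to zero by Dini's theorem.
\end{proof}

We regard displacements of $q^\alpha$ as elements of $L^2(\mu_\alpha;\C^d)$, and write $K_\alpha$ for the Hessian. Note that $\|K_\alpha\|\le1+4\max_ja_j\le17$.

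\begin{lem}\label{lem:compact}
Let $\sigma\in\C$ and $s\in[0,1]$ be such that $\sigma^2-2\sigma S+sH(x)$ is invertible for all $x\in Z$. Let $u^\alpha$ be unit vectors with $\|(\sigma^2-2\sigma S+sK_\alpha)u^\alpha\|\to0$. Along a subsequence, $u^\alpha\mu_\alpha\to u\mu$ weakly, where $\|u\|=1$ and $(\sigma^2-2\sigma S+sK_\infty)u=0$. Scalar products of two such sequences converge to the scalar product of their limits.
\end{lem}

\begin{proof}
A weak limit $u\in L^2(\mu;\C^d)$ exists along a subsequence. A superscript $\eta$ will indicate that $T$ has been replaced by $\chi_\eta T$. We have
\[
\|K_\alpha-K_\alpha^\eta\|\le4\max_j\sum_{k:\,0<r_{jk}<2\eta}m_kr_{jk}^{-3},
\]
and a similar bound for $K_\infty$. These errors are small by Lemma~\ref{lem:conc}.

For fixed $\eta$ the kernels are continuous. So $H^\eta_\alpha\to H^\eta$ and $C^\eta_\alpha u^\alpha\to C^\eta u$, uniformly on bounded sets. For small $\eta$ the function
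\[
\varphi_\eta=s\,(\sigma^2-2\sigma S+sH^\eta)^{-1}C^\eta u
\]
is continuous near $Z$, and the inverse is bounded there independently of $\eta$. The equation for $u^\alpha$ now gives
\[
\lim_{\eta\to0}\limsup_{\alpha\to\infty}\|u^\alpha-\varphi_\eta\|_{L^2(\mu_\alpha)}=0 .
\]
By lower semicontinuity, $\varphi_\eta\to u$ in $L^2(\mu)$. All assertions follow.
\end{proof}

\subsection{The limit operator on the sphere}

From now on we rescale so that $R=1$. This changes the total mass of $\mu$ but not the form of $K_\infty$. In both cases we shall prove
\begin{equation}\label{eq:key}
(1+2S)[K_\infty u]\le3K_\infty[u]\qquad\text{for all }u\in\mathcal H_\infty ,
\end{equation}
where $\mathcal H_\infty$ is the orthogonal complement of the constant fields and of the field $x$.

On the unit sphere let $\nabla$ be the tangential gradient and $D=-\ii\,Jx\cdot\nabla$. The operator $D$ is self-adjoint. On spherical harmonics of degree $\ell$ its eigenvalues are $m=-\ell,-\ell+2,\dots,\ell$. For a field $v=px+\nabla\psi$ on the sphere,
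\begin{equation}\label{eq:S}
S[v]=\operatorname{Re}\,\langle D\psi,\,2p+(d-2)\psi\rangle .
\end{equation}
To see this, extend $\psi$ homogeneously of degree zero. Then $J\nabla\psi$ is divergence free and homogeneous of degree $-1$. So its tangential part has divergence $(d-2)Jx\cdot\nabla\psi$ on the sphere, and \eqref{eq:S} follows by integration by parts.

\begin{prop}\label{prop:sphere}
Let $d\ge6$. Then $K_\infty\ge0$ and $H=\kappa\,xx^{\mathsf T}$ with $0<\kappa<3/2$. Inequality \eqref{eq:key} holds, and it is strict unless $K_\infty u=0$.
\end{prop}

\begin{proof}
Put $r=|x-y|$. Let $\beta_\ell$ and $\lambda_\ell$ be the eigenvalues on harmonics of degree $\ell$ of the integral operators with kernels $r^{-1}$ and $r^{-3}$. The equation $x=\mathcal F(x)$ gives $\beta_0=2$ and $\lambda_0-\lambda_1=1$. The Funk--Hecke formula gives, with rising factorials,
\[
\beta_\ell=2\,\frac{(1/2)_\ell}{(d-3/2)_\ell},\qquad\lambda_\ell=\lambda_0\,\frac{(3/2)_\ell}{(d-5/2)_\ell}.
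\]
Hence $\lambda_1=3/(2d-8)$. Since $x\cdot(x-y)=r^2/2$ on the sphere,
\[
\kappa=1+\tfrac34\beta_0-\lambda_0=\tfrac32-\lambda_1 .
\]

Let $u=fx+u_{\rm tan}$ be smooth, and put $g=-\operatorname{div}u_{\rm tan}$. The field $-Cu$ is the Euclidean gradient of
\[
\int u(y)\cdot\nabla_y\frac1r\,d\mu(y)=\int\frac{g-f/2}r\,d\mu+\frac{|x|^2-1}2\int\frac f{r^3}\,d\mu .
\]
Thus $K_\infty$ vanishes on divergence free tangent fields. It preserves, for each $\ell$, the space of fields $fx+\nabla\phi$ with $f$ and $\phi$ harmonics of degree $\ell$. On this space, put
\[
b=(\kappa+\lambda_\ell)f,\qquad\psi=\beta_\ell(g-f/2).
\]
The normal derivative of $1/r$ on the sphere is $-1/(2r)$, so
\[
v:=K_\infty u=(b-\psi/2)x+\nabla\psi,\qquad K_\infty[u]=\frac{\|b\|^2}{\kappa+\lambda_\ell}+\frac{\|\psi\|^2}{\beta_\ell}.
\]
By \eqref{eq:S}, different degrees do not interact in \eqref{eq:key}. Degree $0$ is absent from $\mathcal H_\infty$.

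In degree $1$, the field $v$ is orthogonal to the constants, which means $b-\psi/2=-(d-1)\psi$. As $\kappa+\lambda_1=3/2$, we get
\[
(1+2S)[v]\le d(d+1)\|\psi\|^2,\qquad3K_\infty[u]=d(2d-3)\|\psi\|^2 ,
\]
and $d+1<2d-3$.

In degree $\ell\ge2$, formula \eqref{eq:S} gives
\begin{align*}
(1+2S)[v]&\le\|b\|^2+(4\ell+1)\|b\|\|\psi\|+\big(\ell^2+(3d-8)\ell+\tfrac14\big)\|\psi\|^2\\
&\le2\|b\|^2+\big(5\ell^2+(3d-6)\ell+\tfrac12\big)\|\psi\|^2 .
\end{align*}
Since $\kappa+\lambda_\ell<3/2$, it remains to check that
\[
3/\beta_\ell>5\ell^2+(3d-6)\ell+\tfrac12 .
\]
For $\ell=2$ this reads $2d^2-10d-7>0$, which holds for $d\ge6$. From $\ell$ to $\ell+1$ the left side is multiplied by at least $1+4/(\ell+\frac12)$. The right side is multiplied by at most $(1+1/\ell)^2$, which is smaller for $\ell\ge2$.
\end{proof}

\subsection{The limit operator on the ball}

\begin{prop}\label{prop:ball}
Let $d=4$. Then $K_\infty\ge0$ and \eqref{eq:key} holds. The space of $u\in\mathcal H_\infty$ with $(1-2S+sK_\infty)u=0$ is trivial for $0\le s<1$, and has dimension at most three for $s=1$.
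\end{prop}

\begin{proof}
In norms, we normalize all measures to be probabilities. Then $\mu$ is the projection of the uniform measure on $S^4\subset\R^4\times\R$. So $L^2(\mu)=\bigoplus_k\mathcal P_k$, where $\mathcal P_k$ consists of the harmonics of degree $k$ on $S^4$ which are even in $x_5$. We write $u=\sum u_k$, where the components of $u_k$ lie in $\mathcal P_k$.

\smallskip
\emph{Step 1: a factorization of $K_\infty$.} Here $K_\infty=-C$, and the Fourier transform of $-T$ is a positive multiple of $|\zeta|^{-3}\zeta\zeta^{\mathsf T}$. Let $u$ be a polynomial field. For $\omega\in S^3$ let $R_\omega(t)$ be the density of the image of $(\omega\cdot u)\mu$ under $x\mapsto\omega\cdot x$. Polar coordinates in $\zeta$ and Plancherel's theorem give
\[
K_\infty[u]=\text{const}\int_{S^3}\int_{-1}^1|R_\omega'(t)|^2\,dt\,d\omega .
\]
Let $L_k$ be the Legendre polynomials. The Funk--Hecke formula on $S^4$ gives
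\[
R_\omega(t)=\tfrac34(1-t^2)\sum_k\omega\cdot u_k(\omega)\,\frac{L_{k+1}'(t)}{L_{k+1}'(1)},\qquad
R'_\omega(t)=-\tfrac32\sum_k\omega\cdot u_k(\omega)\,L_{k+1}(t).
\]
The constant is fixed by the fact that $K_\infty=1$ on constant fields. We obtain
\[
K_\infty=B^*B,\qquad Bu=(B_ku_k)_{k\ge0},\qquad B_ku_k=\sqrt{\frac{12}{2k+3}}\ (x\cdot u_k)\big|_{S^3}.
\]

\smallskip
\emph{Step 2: diagonalization.} The space $\mathcal P_k$ is spanned by the functions $\phi=h(x)\,C^{\gamma}_{2i}(x_5)$. Here $h$ is a homogeneous harmonic polynomial of degree $j=k-2i$, $\gamma=j+\frac32$, and $C^\gamma_{2i}$ is a Gegenbauer polynomial. We use
\[
|C_{2i}^\gamma(0)|=\frac{\Gamma(\gamma+i)}{i!\,\Gamma(\gamma)},\qquad
\int_{-1}^1C_{2i}^\gamma(t)^2(1-t^2)^{j+1}dt=\frac{\pi2^{1-2\gamma}\Gamma(2i+2\gamma)}{(2i)!\,(2i+\gamma)\,\Gamma(\gamma)^2}.
\]
The duplication formula then gives
\[
\Lambda_{k,j}:=\frac{12}{2k+3}\,\frac{\|\phi\|^2_{L^2(S^3)}}{\|\phi\|^2_{L^2(\mu)}}=8\,c_i\,c_{i+j+1},\qquad c_i=4^{-i}\binom{2i}i .
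\]
Put $\Lambda_{k,j}=0$ unless $0\le j\le k$ and $k-j$ is even.

Let $Y$ be a harmonic of degree $\ell$ on $S^3$ with $DY=mY$ and $\|Y\|=1$. Then $Yx=Y_-+Y_+$, where
\[
Y_-=\frac{\ell Yx+\nabla Y}{2\ell+2},\qquad Y_+=\frac{(\ell+2)Yx-\nabla Y}{2\ell+2}.
\]
The components of $Y_\pm$ are harmonics of degree $\ell\pm1$. Direct computation and \eqref{eq:S} give
\[
\|Y_-\|^2=\frac\ell{2\ell+2},\qquad\|Y_+\|^2=\frac{\ell+2}{2\ell+2},\qquad S[Y_\pm]=\mp\frac m{2\ell+2}.
\]
They also show that orthogonal choices of $Y$ do not interact. Since $S$ preserves the degree $k$, the operator $B(1+2S)B^*$ is diagonal, with eigenvalues
\[
\theta_{k,\ell,m}=\frac{(\ell+2m)\Lambda_{k,\ell-1}+(\ell+2-2m)\Lambda_{k,\ell+1}}{2\ell+2},\qquad|m|\le\ell .
\]

For $k\ge4$ we have $\Lambda_{k,j}\le63/32$. The positive coefficients in the numerator add up to at most $3\ell+2$. So $\theta\le189/64<3$. For $k=2,3$ we have
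\[
\Lambda_{2,0}=\tfrac32,\quad\Lambda_{2,2}=\tfrac52,\quad\Lambda_{3,1}=\tfrac54,\quad\Lambda_{3,3}=\tfrac{35}{16},
\]
and the maxima of $\theta$ over $m$ are
\[
\begin{array}{c|ccccc}
(k,\ell)&(2,1)&(2,3)&(3,0)&(3,2)&(3,4)\\\hline
\max\theta&11/4&45/16&5/4&5/2&21/8
\end{array}
\]
If $u\in\mathcal H_\infty$, then $Bu$ has no component with $k=0$ or $(k,\ell)=(1,0)$. Finally $\Lambda_{1,1}=3$, so $\theta_{1,2,m}=1+m$. Thus $\theta\le3$ on $B\mathcal H_\infty$, which is \eqref{eq:key}. Equality $\theta=3$ occurs there only for $(k,\ell,m)=(1,2,2)$, a space of dimension three.

\smallskip
\emph{Step 3: the kernel.} Since $(1+2S)(1-2S)=-3$, the equation $(1-2S+sK_\infty)u=0$ is equivalent to $3u=s(1+2S)B^*Bu$. So $u$ is determined by $Bu$, and $3Bu=s\theta Bu$. The claim follows from Step 2.
\end{proof}

\section{Spectral stability for small masses}\label{sec:small}

By \eqref{eq:sym}, the plane spanned by $q$ and $Jq$ is invariant, and $K=\operatorname{diag}(3,0)$ on it. There $\det P(\sigma)=\sigma^2(\sigma^2-1)$, so Proposition~\ref{prop:gap} applies with $\sigma_*=1/2$ and $N'=N=1$. It remains to study the orthogonal complement $\mathcal H$ of this plane in $\mathbb X$. Let $2N$ be its dimension.

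We use the path $s\mapsto1-2S+sK$, $0\le s\le1$, on $\mathcal H$. It ends at $P(1)$, it has exactly $N$ negative eigenvalues at $s=0$, and its ordered eigenvalues are non-decreasing. Limits of vectors of $\mathcal H$, in the sense of Lemma~\ref{lem:compact}, lie in $\mathcal H_\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Proposition~\ref{prop:gap} it suffices to show that $n^-(P(1))=N$ on $\mathcal H$ when $\delta$ is small. Otherwise there is a sequence $q^\alpha$ as in Section~\ref{sec:limit}, with numbers $s_\alpha\in[0,1]$ and unit vectors $u^\alpha\in\mathcal H$ such that $(1-2S+s_\alpha K_\alpha)u^\alpha=0$. We may assume $s_\alpha\to s$.

The matrix $1-2S+sH(x)$ has determinant $s\kappa-3\ne0$ on the span of $x$ and $Jx$, and eigenvalues $-1,3$ on its complement. So Lemma~\ref{lem:compact} gives a unit vector $u\in\mathcal H_\infty$ with
\[
3u=s(1+2S)v,\qquad v=K_\infty u .
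\]
In particular $v\ne0$, so $K_\infty[u]>0$. Pairing with $v$ gives $3K_\infty[u]=s(1+2S)[v]$. Since $s\le1$, this contradicts Proposition~\ref{prop:sphere}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Again we argue by contradiction, along a sequence $q^\alpha$. As $H=0$, Lemma~\ref{lem:compact} applies for all $\sigma\notin\{0,\pm2\}$.

Suppose that $n^-(P(1))\le N-4$ on $\mathcal H$ along the sequence. Then the eigenvalues of the path numbered $N-3,\dots,N$ all vanish somewhere in $[0,1]$. By Lemma~\ref{lem:compact} and Proposition~\ref{prop:ball}, these zeros tend to $s=1$. Since $\|K_\alpha\|\le17$, four eigenvalues of $P(1)$ tend to zero. Their orthonormal eigenvectors converge to four orthonormal solutions of $(1-2S+K_\infty)u=0$ in $\mathcal H_\infty$, contrary to Proposition~\ref{prop:ball}.

Hence $n^-(P(1))\ge N-3$ for small $\delta$. By Proposition~\ref{prop:gap}, at most twelve eigenvalues lie off the imaginary axis. Half of them have positive real part.

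Suppose now that $\det P$ has roots $\sigma_\alpha$ with $|\operatorname{Im}\sigma_\alpha|\ge\eta$. They are bounded, and their eigenvectors lie in $\mathcal H$. Lemma~\ref{lem:compact} gives a non-real $\sigma$ and a unit vector $u\in\mathcal H_\infty$ with $(\sigma^2-2\sigma S+K_\infty)u=0$. With $v=K_\infty u$, this reads
\[
\sigma(4-\sigma^2)u=(\sigma+2S)v .
\]
So $v\ne0$ and $K_\infty[u]>0$. Pairing with $v$ shows that $\sigma$ is a root of the real cubic
\[
\Pi(t)=K_\infty[u]\,(t^3-4t)+\|v\|^2t+2S[v].
\]
Inequality \eqref{eq:key} for $u$ and for $\bar u$ gives $\Pi(1)\le0\le\Pi(-1)$. So $\Pi$ has a root in $(-\infty,-1]$ and a root in $[1,\infty)$. All its roots are therefore real, a contradiction.
\end{proof}

\begin{rem}
The three critical modes in $\R^4$ are linear deformations of the configuration. There is a simple reason why they appear in this dimension. For a central configuration, a matrix $A$ and $e_{jk}=(q_j-q_k)/r_{jk}$, equation \eqref{eq:cc} gives
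\[
K[Aq]=3\sum_{j<k}\frac{m_jm_k}{r_{jk}}(e_{jk}\cdot Ae_{jk})^2,\qquad\|Aq\|^2=\sum_{j<k}\frac{m_jm_k}{r_{jk}}|Ae_{jk}|^2 .
\]
Sum over an orthonormal basis of the traceless symmetric matrices. The ratio of the two sums is $6/(d+2)$. A mode with $S=1$ and $K=k$ has frequencies $1\pm\sqrt{1-k}$, so the threshold is $k=1$. The mean value $6/(d+2)$ is above it for $d=2$, equal to it for $d=4$, and below it for $d\ge6$.
\end{rem}

\appendix
\section{Comparison with the plane}

The following statement shows that Theorems~\ref{thm:A} and~\ref{thm:B} have no planar analogue. Its proof uses the trace argument of Roberts \cite{Rob99}.

\begin{prop}\label{prop:plane}
Let $\eps>0$. Consider $n$ equal masses with total at least $\eps$, together with at most one further body. If $n$ is large in terms of $\eps$, then every planar (RE) is spectrally unstable.
\end{prop}

\begin{proof}
Let $m\le1/n$ be the common mass, and $n'\le n+1$ the number of bodies. For $d=2$ the squares of the eigenvalues of \eqref{eq:lin} add up to
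\[
2\tr K-8n'=2\sum_ja_j-4n' .
\]
So spectral stability implies $\sum a_j\le2n'\le4n$. Every pair contains one of the equal bodies, hence $\sum_{j<k}m_jm_kr_{jk}^{-3}\le m\sum a_j\le4$. By \eqref{eq:cc} and H\"older's inequality, $\|q\|^2=U\le2$.

Therefore at least $n/2$ of the equal bodies lie in the disc of radius $R=2/\sqrt\eps$. Let $\delta_j$ be the distance from such a body to the nearest other one in this disc. The discs of radius $\delta_j/2$ around these bodies are disjoint, so $\sum\delta_j^2\le16R^2$. By convexity,
\[
\sum_ja_j\ge m\sum_j\delta_j^{-3}\ge\frac\eps n\Big(\frac n2\Big)^{5/2}(4R)^{-3}.
\]
This exceeds $4n$ for large $n$.
\end{proof}

\end{document}
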